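\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Variational Principle\\
for the Pair Boson Hamiltonian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the two-parameter formula of Pul\'e and Zagrebnov for
the pressure of the Pair Boson Hamiltonian, for attractive and for repulsive
pairing. The attractive term is linearized by splitting off two small samples of
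the gas and applying the Golden--Thompson inequality for matrices. The matching
lower bound comes from a displaced quasi-free state. No source terms, Duhamel
functions or double commutators are needed.\\
{\bf AMS:} 82B10, 82B21, 81V70
\end{abstract}

\noindent{\bf Contents}\\
1. Introduction\\
2. Superstability\\
3. The First Approximation\\
4. The Second Approximation\\
5. Discussion\\
Appendix A: The Quadratic Hamiltonian\\
References

\section{Introduction}

The \emph{Pair Boson Hamiltonian} (PBH) goes back to Zubarev and Tserkovnikov
\cite{ZT}. It describes a Bose gas with a mean-field repulsion and an interaction
of BCS type between pairs of opposite momenta, and they proposed to solve it by
means of a self-consistent quadratic Hamiltonian. Pul\'e and Zagrebnov analysed
the resulting equations in \cite{PZ93}, where they also showed that repulsive
pairing leaves the mean-field pressure unchanged. In \cite{PZ07} they proved that
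the quadratic Hamiltonian gives the exact limiting pressure. Later Pul\'e,
Verbeure and Zagrebnov \cite{PVZ} treated the model as an application of a
variational problem for homogeneous states, expressed in terms of quasi-free
states.

The proof in \cite{PZ07} follows the \emph{Approximating Hamiltonian Method}
\cite{BBZKT,PZ04}. Two symmetry-breaking sources are added, and fluctuations are
bounded through Duhamel functions and double commutators. The optimal parameters
are then followed as the volume grows and the sources are removed. For the
fermionic BCS model at zero temperature, Hainzl and Panza \cite{HP} have recently
used an IMS localization of the pair field, which again rests on commutators with
the Hamiltonian. In this paper we prove the theorem of \cite{PZ07} directly from
the finite-volume trace, with none of these steps.

We first define the model. Let $\Lambda\subset\RR^\nu$ be a cube of volume $V$
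with periodic boundary conditions, $\Lambda^*:=2\pi V^{-1/\nu}\ZZ^\nu$ and
$\eps(k):=\|k\|^2/2m$. Let $\cF$ be the boson Fock space, with vacuum $\Omega$ and
annihilation operators $a_k$, $k\in\Lambda^*$. Sums over $k$ run over
$\Lambda^*$, and we omit the index $\Lambda$ on operators. Put
\[
T:=\sum_k\eps(k)a_k^*a_k,\qquad N:=\sum_k a_k^*a_k,\qquad
Q:=\sum_k\lambda(k)a_ka_{-k}.
\]
The function $\lambda:\RR^\nu\to\CC$ is even and satisfies, for some
$\mathfrak C,\delta>0$,
\begin{equation}\label{lambda}
|\lambda(k)|\le\lambda(0)=1,\qquad
|\lambda(k)|\le\mathfrak C\,(1+\|k\|)^{-\nu/2-\delta}.
\end{equation}
This is weaker than the decay required in \cite{PZ07}. It gives a constant $M$
such that $\ell:=\sum_k|\lambda(k)|^2\le MV$ for $V\ge1$. For couplings $v>0$ and
$u<v$ the PBH is
\begin{equation}\label{H}
H:=T-\frac{u}{2V}Q^*Q+\frac{v}{2V}N^2 .
\end{equation}
A constant phase in $\lambda$ does not affect $H$. We fix $\beta>0$ and
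$\mu\in\RR$ and write
\[
K:=H-\mu N,\qquad p_\Lambda:=\frac1{\beta V}\ln\Tr e^{-\beta K}.
\]

For $q\in\CC$ and $\rho\in\RR$ the \emph{approximating} Hamiltonian, with the
chemical potential included, is
\begin{equation}\label{L}
L(q,\rho):=T+(v\rho-\mu)N-\frac u2(qQ^*+\bar qQ)+\frac V2(u|q|^2-v\rho^2).
\end{equation}
It satisfies
\begin{equation}\label{residual}
K-L(q,\rho)=\frac v{2V}(N-V\rho)^2-\frac u{2V}(Q-Vq)^*(Q-Vq).
\end{equation}
Let
\[
f:=\eps(k)-\mu+v\rho,\quad h:=uq\overline{\lambda(k)},\quad
E:=(f^2-|h|^2)^{1/2},\quad \sigma(q,\rho):=v\rho-\mu-|uq|.
\]
For $\sigma>0$ the pressure of $L(q,\rho)$ is (see Appendix A)
\begin{equation}\label{p2L}
p^{(2)}_\Lambda(q,\rho)=\frac1V\sum_k\varphi(k)-\frac u2|q|^2+\frac v2\rho^2,
\qquad
\varphi(k):=-\frac1\beta\ln(1-e^{-\beta E})+\frac{f-E}2 ,
\end{equation}
and for $\sigma\le0$ we put $p^{(2)}_\Lambda:=+\infty$. For $\sigma\geq0$ define
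\begin{equation}\label{p2}
p^{(2)}(q,\rho):=\int_{\RR^\nu}\frac{d^\nu k}{(2\pi)^\nu}\,\varphi(k)
-\frac u2|q|^2+\frac v2\rho^2 ,
\end{equation}
and for $\sigma<0$ put $p^{(2)}:=+\infty$.

\begin{remark}\label{Riemann}
As in \cite{PZ07}, it is understood throughout that the Riemann sums
\eqref{p2L} converge to \eqref{p2} when $\sigma>0$. This holds, for example, if
$|\lambda|$ is continuous almost everywhere. Some such convention is needed,
because a sequence of cubes sees only countably many values of $\lambda$.
We use no other regularity of $\lambda$.
\end{remark}

\begin{theorem}[\cite{PZ07}]\label{main}
The limit $p:=\lim_\Lambda p_\Lambda$ as $V\to\infty$ exists. If $u>0$, then
\begin{equation}\label{attr}
p=\sup_{q\in\CC}\,\inf_{\rho\ge0}p^{(2)}(q,\rho)
=\sup_{q\ge0}\ \inf_{\rho\ge0:\,\sigma(q,\rho)\ge0}p^{(2)}(q,\rho).
\end{equation}
If $u\le0$, then
\begin{equation}\label{rep}
p=\inf_{q\in\CC}\,\inf_{\rho\ge0}p^{(2)}(q,\rho)
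=\inf_{q\ge0}\ \inf_{\rho\ge0:\,\sigma(q,\rho)\ge0}p^{(2)}(q,\rho).
\end{equation}
\end{theorem}

The functions $p^{(2)}_\Lambda$ and $p^{(2)}$ depend on $q$ only through $|q|$,
and $p^{(2)}(q,\cdot)$ is continuous as $\sigma\downarrow0$ (Lemma \ref{quad}).
So every infimum over $\rho$ in the theorem equals
\[
P(q):=\inf\{p^{(2)}(q,\rho):\ \rho\ge0,\ \sigma(q,\rho)>0\}=P(|q|).
\]
The proof has two steps. The first replaces $Q$ by a number in the attractive
term.

\begin{theorem}\label{first}
If $u>0$, then $\limsup_\Lambda p_\Lambda\le\sup_{q\ge0}P(q)$.
\end{theorem}

The second shows that nothing is lost when $N$ too is replaced by a number.

\begin{theorem}\label{second}
Let $q\ge0$ if $u>0$, and let $q=0$ if $u\le0$. Then
$\liminf_\Lambda p_\Lambda\ge P(q)$.
\end{theorem}

These two statements give Theorem \ref{main}. For $u>0$ this is immediate. For
$u\le0$ the right-hand side of \eqref{residual} is non-negative, so
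$p_\Lambda\le p^{(2)}_\Lambda(q,\rho)$ for all $q$ and $\rho$. Therefore
\[
\limsup_\Lambda p_\Lambda\le\inf_{q\geq0}P(q)\le P(0)\le\liminf_\Lambda p_\Lambda .
\]

The new part is the proof of Theorem \ref{first}. We divide the gas into a bulk
and two small samples, and read off the real part of $Q$ from one sample and the
imaginary part from the other. The two readings commute with each other and with
the bulk observables, so together they act as the number $Vq$. The price is the
pressure of the samples, which is negligible because they are dilute.

The ingredients have been used before in other settings. Measuring a small part
of a system to justify a mean-field approximation is the method of Brand\~ao and
Harrow \cite{BH}, applied to free energies of spin systems by Bergamaschi
\cite{Be}. Our splitting map is the beam splitter of quantum optics, a special
case of localization in Fock space \cite{DG,Le}. Reading two non-commuting
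quantities on two separate meters goes back to Arthurs and Kelly \cite{AK}. Our
use of the Golden--Thompson inequality is close to that of Frank and Lieb
\cite{FL}. The trial states for Theorem \ref{second} are the usual ones of
Bogoliubov theory, see e.g.\ \cite{NRS}.

Besides Bogoliubov transformations and Wick's theorem, we use the following
standard facts. Here $O$ and $O'$ are self-adjoint and bounded below.
\begin{itemize}
\item \emph{Min--max principle} \cite[XIII.1--2]{RS}. If $O\le O'$, then
$\Tr e^{-O'}\le\Tr e^{-O}$. If $J$ is an isometry from a finite-dimensional space
into the form domain of $O$, then $\Tr e^{-J^*OJ}\le\Tr e^{-O}$. For compressions
to increasing subspaces whose union is a core, the left side tends to the right
side.
\item \emph{Golden--Thompson inequality} \cite{Go,Th}. For Hermitian matrices,
$\Tr e^{O+O'}\le\Tr(e^Oe^{O'})$.
\item \emph{Gibbs principle}, see e.g.\ \cite{FL}. If $\Tr e^{-O}<\infty$ and
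$\omega$ is a normal state with entropy $S(\omega)$ and $\omega(O)<\infty$, then
$\ln\Tr e^{-O}\ge S(\omega)-\omega(O)$, with equality for the Gibbs state.
\item \emph{Convex functions} \cite[Theorem 10.8]{Ro}. If finite convex functions
converge pointwise to a finite limit on an open convex subset of $\RR^2$, the
convergence is uniform on compact subsets.
\end{itemize}

Section \ref{S2} contains the a priori bounds. Theorems \ref{first} and
\ref{second} are proved in Sections \ref{S3} and \ref{S4}, and Section \ref{S5}
comments on the argument. Appendix A records the diagonalization of $L$. We assume
$V\ge6$, and $C$ denotes positive constants that do not depend on $\Lambda$.

\section{Superstability}\label{S2}

The first inequality below is a variant of \cite[Lemma 2.1]{PZ07}.

\begin{lemma}\label{Qlemma}
We have $Q^*Q\le N(N+\ell)$ and $[Q,Q^*]\le4N+2\ell$.
\end{lemma}

\begin{proof}
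Since $\sum_k|\lambda(k)|^2a_ka_k^*\le N+\ell$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{CS}
|\langle\phi,Q\psi\rangle|
=\Big|\sum_k\lambda(k)\langle a_k^*\phi,a_{-k}\psi\rangle\Big|
\le\|(N+\ell)^{1/2}\phi\|\,\|N^{1/2}\psi\| .
\end{equation}
Taking $\psi$ with $n$ particles and $\phi=Q\psi$, we get
$\|Q\psi\|^2\le n(n+\ell)\|\psi\|^2$. This proves the first inequality, because
$Q^*Q$ commutes with $N$. The second follows from
$[Q,Q^*]=\sum_k|\lambda(k)|^2(4a_k^*a_k+2)$.
\end{proof}

On each $n$-particle space $K$ is therefore $T$ plus a bounded operator. So $K$
is self-adjoint, and the span of the occupation-number vectors is a core for it.

\begin{lemma}\label{stab}
Let $B:=T+N+N^2/V+V$ and $\Phi(\tau):=\ln\Tr e^{-\tau K}$. Then
\begin{equation}\label{B}
Q^*Q/V\le CB,\qquad B\le C(K+CV).
\end{equation}
Moreover, for each $\tau>0$ there is $C_\tau$ such that, for all $\kappa\ge1$,
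\begin{equation}\label{free}
\ln\Tr e^{-\tau\kappa(T+N)}\le C_\tau V/\kappa,\qquad 0\le\Phi(\tau)\le C_\tau V .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha:=\min(v,v-u)>0$. By Lemma \ref{Qlemma} we have
$Q^*Q/V\le N^2/V+MN$, and hence
\[
K\ge T+\frac{\alpha}{2V}N^2-\Big(|\mu|+\frac{|u|M}2\Big)N
\ge T+N+\frac{\alpha}{4V}N^2-CV .
\]
This proves \eqref{B}. The first bound in \eqref{free} follows by summing
\[
-\ln(1-e^{-\kappa x})\le\frac1{e^{\kappa x}-1}\le\frac1{\kappa(e^x-1)},
\qquad x=\tau(\eps(k)+1),
\]
over $k$. With $\kappa=1$ and $K\geq T+N-CV$ it gives the upper bound on $\Phi$.
Finally $\Phi\ge0$ because $K\Omega=0$.
\end{proof}

\section{The First Approximation}\label{S3}

In this section $u>0$. We work with matrices. For an integer $r$, let
$\cH\subset\cF$ be spanned by the occupation-number vectors with at most $r$
particles, all with momenta $\|k\|\le r$. This space is finite-dimensional and is
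invariant under $T$, $N$ and every $a_k$, hence under $Q$. No constant below
depends on $r$.

We keep the names $T$, $N$, $B$ for the restrictions to $\cH$, and we write $A$
for the restriction of $Q$. The compression of $Q^*Q$ to $\cH$ is $A^*A$, and the
compression of $QQ^*$ is at least $AA^*$. Thus the compression of $K$ is
\[
K_\cH=T-\mu N+\frac v{2V}N^2-\frac u{2V}A^*A,
\]
and Lemma \ref{Qlemma} gives
\begin{equation}\label{comm}
[A,A^*]\le4N+2\ell .
\end{equation}
For $q\in\CC$ the \emph{first approximating} Hamiltonian is the matrix
\[
W(q):=T-\mu N+\frac v{2V}N^2-\frac u2(qA^*+\bar qA)+\frac{uV}2|q|^2 .
\]
It exceeds the compression of $L(q,\rho)$ by $v(N-V\rho)^2/2V\ge0$, for every
$\rho$. By the min--max principle, for all $q\in\CC$,
\begin{equation}\label{Wbound}
\Tr e^{-\beta W(q)}\le e^{\beta V\bar p_\Lambda},\qquad\text{where}\quad
\bar p_\Lambda:=\sup_{q\ge0}\,\inf_{\rho\ge0}p^{(2)}_\Lambda(q,\rho).
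\end{equation}

We number the factors of $\cH^{\otimes3}$ by $i=0,1,2$, and write $O_i$ for a
matrix $O$ acting on the factor $i$. Let
\[
\kappa:=V^{1/5},\qquad R:=\kappa\,(T_1+N_1+T_2+N_2).
\]
Theorem \ref{first} rests on two lemmas, which are proved after it.

\begin{lemma}\label{split}
There are an isometry $J:\cH\to\cH^{\otimes3}$, numbers $q_j\in\CC$, and
orthogonal projections $\Pi_j$ on the factors $1,2$ with $\sum_j\Pi_j=1$, such
that $\widehat W:=\sum_jW(q_j)\otimes\Pi_j$ satisfies
\[
J^*(\widehat W+R)J\le K_\cH+CV^{-1/5}B .
\]
\end{lemma}

\begin{lemma}\label{limit}
We have $\limsup_\Lambda\bar p_\Lambda\le\sup_{q\ge0}P(q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{first}]
By Lemma \ref{split} and \eqref{B},
\[
J^*(\widehat W+R)J\le(1+\theta)K_\cH+C\theta V,
\]
where $\theta$ is a positive constant times $V^{-1/5}$. We apply in turn the
min--max principle, the Golden--Thompson inequality, and the bounds
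\eqref{Wbound} and \eqref{free}:
\begin{align*}
e^{-C\beta\theta V}\,\Tr e^{-\beta(1+\theta)K_\cH}
&\le\Tr e^{-\beta(\widehat W+R)}
\le\Tr\big(e^{-\beta\widehat W}e^{-\beta R}\big)\\
&=\sum_j\Tr_\cH e^{-\beta W(q_j)}\ \Tr_{\cH\otimes\cH}\big(\Pi_je^{-\beta R}\big)\\
&\le e^{\beta V\bar p_\Lambda}\,\Tr_{\cH\otimes\cH}e^{-\beta R}
\le e^{\beta V\bar p_\Lambda+CV/\kappa}.
\end{align*}
Letting $r\to\infty$, we obtain
$\Phi(\beta+\beta\theta)\le\beta V\bar p_\Lambda+CV^{4/5}$. Since $\Phi$ is
convex, \eqref{free} gives
\[
\Phi(\beta)-\Phi(\beta+\beta\theta)
\le2\theta\{\Phi(\beta/2)-\Phi(\beta)\}\le CV^{4/5}.
\]
Therefore
\begin{equation}\label{rate}
p_\Lambda\le\bar p_\Lambda+CV^{-1/5},
\end{equation}
and the theorem follows from Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Let $s:=V^{-2/5}<1/2$, and put $s_0:=1-2s$ and $s_1=s_2:=s$. Let $a_{k,i}$ be the
annihilation operators of the factor $i$ of $\cF^{\otimes3}$. The operators
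$b_k:=\sum_i\sqrt{s_i}\,a_{k,i}$ satisfy the canonical commutation relations and
annihilate $\Omega^{\otimes3}$. So
\[
J\,a^*_{k_1}\cdots a^*_{k_n}\Omega:=b^*_{k_1}\cdots b^*_{k_n}\Omega^{\otimes3}
\]
defines an isometry, and it maps $\cH$ into $\cH^{\otimes3}$. From
$[a_{k,i},b^*_{k'}]=\sqrt{s_i}\,\delta_{k,k'}$ we get
\begin{equation}\label{inter}
a_{k,i}\,J=\sqrt{s_i}\;J\,a_k .
\end{equation}
Consequently
\begin{equation}\label{scal}
A_iJ=s_iJA,\qquad J^*T_iJ=s_iT,\qquad J^*N_iJ=s_iN,\qquad J^*N_0^2J\le N^2 .
\end{equation}
For the last relation, write $N(N-1)=\sum_{k,k'}a_k^*a_{k'}^*a_{k'}a_k$, which
gives $J^*N_0^2J=s_0^2N(N-1)+s_0N$.

Now write $A=X+{\rm i}Y$ with $X$ and $Y$ Hermitian, and define
\[
Z:=\frac{X_1+{\rm i}Y_2}{s}.
\]
The matrices $X_1$ and $Y_2$ act on different factors, so $Z$ is normal. Its
spectral decomposition $Z=\sum_jVq_j\Pi_j$ defines the $q_j$ and the $\Pi_j$.
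With this choice
\begin{equation}\label{What}
\widehat W=T_0-\mu N_0+\frac v{2V}N_0^2
-\frac u{2V}\big(A_0^*Z+Z^*A_0-Z^*Z\big).
\end{equation}
The first relation in \eqref{scal} gives $J^*A_iJ=s_iA$, hence $J^*ZJ=A$. It also
gives $J^*A_0^*=s_0A^*J^*$, and so
\begin{equation}\label{cross}
J^*A_0^*ZJ=s_0A^*A=J^*Z^*A_0J .
\end{equation}
Next, $s^2Z^*Z=X_1^2+Y_2^2$, where
\[
4X^2=2A^*A+[A,A^*]+(A^2+A^{*2}),\qquad
4Y^2=2A^*A+[A,A^*]-(A^2+A^{*2}).
\]
For $i=1,2$ we have $J^*A_i^*A_iJ=s^2A^*A$ and $J^*A_i^2J=s^2A^2$. The terms
$A^2+A^{*2}$ therefore cancel, and \eqref{comm} and \eqref{scal} yield
\begin{equation}\label{square}
J^*Z^*ZJ\le A^*A+\frac{2sN+\ell}{s^2}.
\end{equation}
We insert \eqref{scal}, \eqref{cross} and \eqref{square} into \eqref{What}. Using
$2s_0-1=1-4s$ and $s_0T\le T$, we find
\[
J^*(\widehat W+R)J\le K_\cH+2s|\mu|N+\frac{2su}VA^*A
+\frac{u(2sN+\ell)}{2s^2V}+2\kappa s(T+N).
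\]
By \eqref{B} and $\ell\le MV$, the last four terms together are at most
$C\{\kappa s+(s^2V)^{-1}\}B$. Both terms in the braces equal $V^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
For $q\ge0$ choose $v\rho=|\mu|+1+uq$, so that $\sigma\ge1$. Then \eqref{p2L} and
\eqref{Ebounds} give
\[
\inf_{\rho\ge0}p^{(2)}_\Lambda(q,\rho)\le C(1+q)-\frac{u(v-u)}{2v}\,q^2 .
\]
On the other hand $p^{(2)}_\Lambda(0,\rho)\ge0$. Hence $\bar p_\Lambda$ is finite,
and the supremum in \eqref{Wbound} can be restricted to an interval $[0,q_0]$
independent of $\Lambda$. Pick $q_\Lambda\in[0,q_0]$ such that
$\bar p_\Lambda\le p^{(2)}_\Lambda(q_\Lambda,\rho)+1/V$ for all $\rho\ge0$. Take a
sequence of cubes along which $\bar p_\Lambda$ tends to its upper limit and
$q_\Lambda$ tends to some $q_*$. For every $\rho\ge0$ with $\sigma(q_*,\rho)>0$,
Lemma \ref{quad}(iii) gives
$p^{(2)}_\Lambda(q_\Lambda,\rho)\to p^{(2)}(q_*,\rho)$. Thus
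$\limsup_\Lambda\bar p_\Lambda\le P(q_*)$.
\end{proof}

\section{The Second Approximation}\label{S4}

Fix $q$ as in Theorem \ref{second}, and fix $\gamma>0$. In this section constants
may depend on $q$ and $\gamma$. For $\sigma=\sigma(q,\rho)>0$ let $\omega_0$ be the
Gibbs state of $L=L(q,\rho)$, and put
\[
n_k:=\omega_0(a_k^*a_k),\qquad d_\Lambda(\rho):=\frac1V\sum_kn_k .
\]
We shall add to $\omega_0$ a condensate of density $\gamma/\sigma$. The first
lemma chooses $\rho$ so that the total density is $\rho$.

\begin{lemma}\label{density}
There are $0<\sigma_0<\sigma_1$, independent of $\Lambda$, such that the equation
\begin{equation}\label{self}
\rho=d_\Lambda(\rho)+\frac{\gamma}{\sigma(q,\rho)}
\end{equation}
has a solution $\rho_\Lambda>0$ with
$\sigma_0\le\sigma(q,\rho_\Lambda)\le\sigma_1$. At this solution $n_k\le C$,
$\sum_kn_k\le CV$ and $\omega_0(T)<\infty$.
\end{lemma}

Take $\rho=\rho_\Lambda$ and $c:=(\gamma V/\sigma)^{1/2}$. Let $k_*:=0$ if $u>0$,
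and let $k_*$ be a shortest non-zero vector of $\Lambda^*$ if $u\le0$. The trial
state $\omega$ is obtained from $\omega_0$ by the shift
$a_{k_*}\mapsto a_{k_*}+c$.

\begin{lemma}\label{fluct}
We have $\omega\big((N-V\rho_\Lambda)^2\big)\le CV$. If $u\le0$, then also
$\omega(Q^*Q)\le CV$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{second}]
The shift is implemented by a unitary Weyl operator, so $S(\omega)=S(\omega_0)$.
Terms linear in the $a_k$, $a_k^*$ have zero mean in $\omega_0$. Hence \eqref{L}
gives
\[
\omega(L)-\omega_0(L)=c^2\{\sigma+\eps(k_*)\}
\le\gamma V\{1+\eps(k_*)/\sigma_0\}.
\]
Here we used $\lambda(0)=1$ when $u>0$, and $q=0$ when $u\le0$. By Lemma
\ref{fluct} and \eqref{residual}, whose last term is non-positive when $u>0$, we
have $\omega(K-L)\le C$. The Gibbs principle, applied to $\beta K$ in the state
$\omega$ and to $\beta L$ in the state $\omega_0$, now yields
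\[
p_\Lambda\ge p^{(2)}_\Lambda(q,\rho_\Lambda)-\frac{\omega(K)-\omega_0(L)}V
\ge p^{(2)}_\Lambda(q,\rho_\Lambda)-\gamma\{1+\eps(k_*)/\sigma_0\}-\frac CV .
\]
The points $(q,\rho_\Lambda)$ stay in a compact subset of $\{\sigma>0\}$, where
$p^{(2)}_\Lambda\to p^{(2)}$ uniformly by Lemma \ref{quad}(iii). Also
$p^{(2)}(q,\rho_\Lambda)\ge P(q)$ and $\eps(k_*)\to0$. Therefore
$\liminf_\Lambda p_\Lambda\ge P(q)-\gamma$, and $\gamma>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
Regard $\rho=(\sigma+\mu+|u|q)/v$ as a function of $\sigma$. Choose $\sigma_0>0$
so small that $\rho<\gamma/\sigma$ at $\sigma=\sigma_0$. For $\sigma\ge\sigma_0$,
\eqref{Ebounds} gives $f/E\le1+|u|q/\sigma_0$, and then \eqref{nk} gives
\[
0\le n_k\le C\Big(e^{-\beta\eps(k)}+\frac{|\lambda(k)|^2}{1+\eps(k)}\Big)
\]
uniformly in $\sigma\geq\sigma_0$. This implies the three stated bounds. It also
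shows that $d_\Lambda$ is continuous on $\sigma\ge\sigma_0$ and is bounded there
uniformly in $\Lambda$. So $\rho-d_\Lambda(\rho)-\gamma/\sigma$ is negative at
$\sigma_0$ and positive at some $\sigma_1>\sigma_0$ independent of $\Lambda$. It
vanishes in between, and any solution of \eqref{self} is positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fluct}]
Let $g_k:=\omega_0(a_ka_{-k})$. By the Cauchy--Schwarz inequality
$|g_k|^2\le n_k(n_k+1)$. Wick's theorem and Lemma \ref{density} give
\[
\omega_0\big((N-Vd_\Lambda)^2\big)=\sum_k\big\{n_k(n_k+1)+|g_k|^2\big\}\le CV .
\]
By \eqref{self}, the shift takes $N-V\rho_\Lambda$ to
$(N-Vd_\Lambda)+c(a_{k_*}+a_{k_*}^*)$. Since $c^2\le CV$ and
$\omega_0\big((a_{k_*}+a_{k_*}^*)^2\big)\le4n_{k_*}+2\le C$, the first bound
follows.

If $u\le0$, then $k_*\ne0$, and the shift takes $Q$ to
$Q+2c\lambda(k_*)a_{-k_*}$. Moreover $q=0$, so that all $g_k$ vanish. By Wick's
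theorem again,
\[
\omega(Q^*Q)\le2\omega_0(Q^*Q)+8c^2n_{k_*}
=4\sum_k|\lambda(k)|^2n_k^2+8c^2n_{k_*}\le CV .\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Discussion}\label{S5}

(a) The splitting map commutes with annihilation operators up to a factor, see
\eqref{inter}. It therefore acts on normally ordered monomials by an exact
rescaling, and the only reordering needed is that of $AA^*$. The operator $Q$ is
never commuted with the Hamiltonian. This is why the bound on
$\sum_k\eps(k)|\lambda(k)|^2$ used in \cite{PZ07} is not required. The estimate
\eqref{rate} holds in finite volume; we do not claim that its exponent is optimal.

(b) The term $\gamma/\sigma$ in \eqref{self} keeps $\rho_\Lambda$ away from the
boundary $\sigma=0$. It is modelled on the term $|\eta|^2/\sigma^2$ that the
zero-mode source produces in \cite{PZ04,PZ07}. Here it enters only the trial
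state, so no source has to be removed from the Hamiltonian, and the condensed and
normal phases are treated together.

(c) For $u\le0$ the proof gives $p=P(0)$, which does not depend on $u$. This
recovers the result of \cite{PZ93} that repulsive pairing leaves the mean-field
pressure unchanged. The trial condensate is placed in a mode $k_*\neq0$ because in
the zero mode it would make $Q^*Q$ of order $V^2$.

(d) The argument concerns only the pressure. For the Euler--Lagrange equations
and the two kinds of condensation we refer to \cite{PZ93,PZ07}.

\appendix
\section*{Appendix A: The Quadratic Hamiltonian}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}

Let $\sigma(q,\rho)>0$. By \eqref{CS}, the pairing term in \eqref{L} is bounded as
a form by $|uq|(N+\ell)$. Since $|uq|<v\rho-\mu$, the expression \eqref{L} defines
a self-adjoint operator with the same form domain as $T+N$.

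\begin{lemma}\label{quad}
On the set $\{\sigma>0\}$ the following hold.
\begin{enumerate}
\item[\rm(i)] For all $k$,
\begin{equation}\label{Ebounds}
E\ge\eps(k)+\sigma,\qquad 0\le f-E\le|uq|\,|\lambda(k)|^2 .
\end{equation}
\item[\rm(ii)] The pressure of $L(q,\rho)$ is \eqref{p2L}. Its Gibbs state is
quasi-free with zero mean, correlates the mode $k$ only with the modes $\pm k$,
and has occupation numbers
\begin{equation}\label{nk}
n_k=n_{-k}=\frac fE\,\frac1{e^{\beta E}-1}+\frac{f-E}{2E}.
\end{equation}
\item[\rm(iii)] For real $q$ and $\rho$, $p^{(2)}_\Lambda\to p^{(2)}$ uniformly on
compact subsets. For fixed $q$, the function $p^{(2)}(q,\cdot)$ tends to its
finite value at $\sigma=0$ as $\sigma\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $f=\eps(k)+\sigma+|uq|$ and $|h|=|uq|\,|\lambda(k)|\le|uq|$. Now use
$E\ge f-|h|$ and $f-E=|h|^2/(f+E)$.

(ii) Put $x_k:=\{(f+E)/2E\}^{1/2}$ and $y_k:=h/(2Ex_k)$. Then
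$|y_k|^2=(f-E)/2E=x_k^2-1$, and this is summable by (i). So the Bogoliubov
transformation $a_k=x_k\xi_k+y_k\xi^*_{-k}$ is unitarily implemented. Substituting
it into \eqref{L} gives
\[
L(q,\rho)=\sum_kE\,\xi_k^*\xi_k-\frac12\sum_k(f-E)+\frac V2(u|q|^2-v\rho^2).
\]
The assertions follow from the formulae for the free Bose gas in the modes
$\xi_k$.

(iii) Write $\varphi(k)=f/2-\beta^{-1}\ln\{2\sinh(\beta E/2)\}$. The function
$-\ln\sinh$ is convex and decreasing, and $E$ is concave in $(q,\rho)$ on the open
convex set $\{\sigma>0\}\subset\RR^2$. So $V^{-1}\sum_k\varphi(k)$ is convex there,
and the pointwise convergence of Remark \ref{Riemann} is uniform on compact
subsets. The last assertion follows by dominated convergence, since by (i)
\[
0\le\varphi(k)\le-\beta^{-1}\ln(1-e^{-\beta\eps(k)})+\tfrac12|uq|\,|\lambda(k)|^2,
\]
and the right-hand side is integrable in every dimension.
\end{proof}

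\end{document}
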